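# Eigenstate thermalization in the two-dimensional *XXZ* model with or without SU(2) symmetry: a proof of the weak hypothesis and of thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin-1/2 *XXZ* model with nearest and next nearest neighbor couplings thermalizes at high temperature on arbitrarily large two-dimensional lattices. We treat two settings. In the first, the bulk Hamiltonian is unchanged and the boundary carries a generic twist. In the second, we add generic three-spin terms, which may be arbitrarily weak and preserve SU(2) symmetry. In both, the weak eigenstate thermalization hypothesis holds independently of the basis chosen in the degenerate levels. All but an exponentially small fraction of the product states in a thermal ensemble relax locally to the Gibbs state. At the SU(2) symmetric point, the weak hypothesis holds within the total spin subsectors, and the equilibrium state is the non-Abelian thermal state. Nothing is assumed about the spectrum. We control its degeneracies by expanding the Hamiltonian in powers of the number 2.

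## I. Introduction

The eigenstate thermalization hypothesis (ETH) attributes the thermalization of an isolated system to its individual energy eigenstates [1]. Noh [2] tested it for the two-dimensional *XXZ* model, using eigenstates on lattices of up to $4\times6$ sites. The data supported the ETH both without SU(2) symmetry and within SU(2) subsectors, and thermalization was inferred from them. Whether the SU(2) symmetric system thermalizes from a state without definite $\mathbf S^2$ and $S_z$ was left open. Murthy *et al.* [3] addressed that question by postulating a non-Abelian ETH, which has since gained numerical support in chains [4].

Rigorous results are more limited. Translation invariance and clustering imply the *weak* ETH, which says that most momentum eigenstates are thermal [5]. This holds even for uncoupled spins, so it does not imply thermalization. Dabelow *et al.* [6] showed that it can fail in another eigenbasis of the same Hamiltonian, and formulated a basis-independent version.

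Thermalization of random product states was proved by Huang and Harrow [7] at infinite temperature, and by Pilatowsky-Cameo and Choi [8] at high temperature. Both works assume nondegenerate energy gaps. That assumption is false under SU(2) symmetry, and Ref. [8] lists non-Abelian symmetries as an open problem. Proofs without spectral assumptions are available for a free fermion chain with flux [9] and for its infinitesimal perturbation [10]. They rest on the arithmetic of roots of unity, as does the nondegeneracy proof of Ref. [11].

Here we prove the basis-independent weak ETH and thermalization for the interacting two-dimensional model, including an SU(2) symmetric version. The starting point is that hardcore bosons and fermions differ only by signs, which are invisible modulo 2. The same fact lets one compute permanents modulo powers of 2 [12].

Section II defines the models and states the theorems. Section III proves them without SU(2) symmetry, Sec. IV treats the symmetric case, and Sec. V discusses what remains open.

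## II. Two-dimensional *XXZ* model

The lattice is an $L_1\times L_2$ torus with $N=L_1L_2$ sites. Throughout, $L_1$ and $L_2$ are odd and larger than 50. Let $\mathcal N=\{e_1,e_2,e_1+e_2,e_1-e_2\}$ and

$$
H_\theta=-\sum_x\sum_{r\in\mathcal N}J_r\Big(e^{i\theta\cdot r}\sigma^+_{x+r}\sigma^-_x+\text{h.c.}+\frac\Delta2\sigma^z_x\sigma^z_{x+r}\Big),\tag{1}
$$

with $J_r=\lambda$ along the axes and $J_r=1-\lambda$ along the diagonals. The Hamiltonian of Ref. [2] is $H_0$.

**Twisted model.** Take $H=H_\theta$ with $\theta=(\phi_1/L_1,\phi_2/L_2)$. Up to a gauge transformation, this is $H_0$ with boundary twists $\phi_1,\phi_2$. We require the following.

- $\Delta$ is rational with odd denominator, and $\lambda/(1-\lambda)$ is a ratio of odd integers. These parameters are dense. They include $\lambda=1/2$ with $\Delta=1,2$, as used in Ref. [2].
- $e^{i\phi_1}$ and $e^{i\phi_2}$ are algebraically independent. This holds for almost all twists. By the Lindemann–Weierstrass theorem, it holds when $\phi_1\neq0$ is rational and $\phi_2=\sqrt2\,\phi_1$.
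- The multiplicative orders of 2 modulo $L_1$ and modulo $L_2$ are coprime. Examples are $5^i\times7^j$ and $(2^j-1)\times(2^{j+1}-1)$.

**Chiral model.** For arbitrary real $\lambda,\Delta$, and with no further condition on the size, take

$$
H=H_0+\sum_{r\in\mathcal R}\kappa_r\sum_x\boldsymbol\sigma_{x-r}\cdot(\boldsymbol\sigma_x\times\boldsymbol\sigma_{x+r}).\tag{2}
$$

The set $\mathcal R$ contains one vector from each pair $\pm r$ with $0<\max(|r_1|,|r_2|)\le6$. The couplings $\kappa_r\in[-1,1]$ are algebraically independent over $\mathbb Q(\lambda,\Delta)$. Almost all choices qualify, however small, and one choice serves for all sizes. At $\Delta=1$, $H$ commutes with every component of $\mathbf S=\frac12\sum_x\boldsymbol\sigma_x$.

The following three theorems hold for both models.

**Theorem 1 (energy gaps).** *Let $\{|E_n\rangle\}$ be an orthonormal basis of common eigenvectors of $H$ and the translations, with momenta $K_n$. Put $\eta=N^2e^{-N/560}$. For every real $\omega$, there is a set of at most $\eta2^N$ basis vectors that contains a member of every pair with $E_m-E_n=\omega$ and $K_m\ne\pm K_n$.*

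Interactions are essential here. For free fermions, a given one-particle transition is available, at the same frequency, to a quarter of all eigenstates.

Define the thermal state

$$
\rho=e^{G}/\operatorname{Tr}e^G,\qquad G=-\beta H+\boldsymbol\mu\cdot\mathbf S .\tag{3}
$$

The vector $\boldsymbol\mu$ has any direction in the SU(2) symmetric case, and is along $z$ otherwise. We assume $|\beta|+|\boldsymbol\mu|\le\beta_0$, where $\beta_0>0$ depends only on $\lambda$ and $\Delta$.

Let $O$ be a Hermitian operator on at most $\ell$ sites with $\|O\|\le1$, and put $O_{\rm th}=\operatorname{Tr}\rho O$. No spatial average of $O$ is taken. The constants $C_1,C_2>0$ below depend only on $\ell$, and $y>0$ is arbitrary.

**Theorem 2 (weak ETH in every basis).** *Let $\{|E_n\rangle\}$ be any orthonormal basis of common eigenvectors of $H$ and $\boldsymbol\mu\cdot\mathbf S$. For every real $\omega$, the states $n$ with*

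$$
\sum_{m:\,E_m=E_n+\omega}|O_{mn}-O_{\rm th}\delta_{mn}|^2\ge y^2\tag{4}
$$

*have total weight at most $C_1N^2e^{-C_2Ny^2}$ in $\rho$.*

**Theorem 3 (thermalization).** *There is a probability distribution of pure product states $\psi$ whose mean is $\rho$ and whose density, relative to independent uniform spin directions, is at most $e^{N/10^4}$. For every such distribution,*

$$
\operatorname{Prob}\Big[\,\overline{\big(\langle\psi(t)|O|\psi(t)\rangle-O_{\rm th}\big)^2}\ge y^2\Big]\le C_1N^2e^{-C_2Ny^2},\tag{5}
$$

*where the bar denotes the infinite time average.*

Each initial spin is fully polarized, so these states are locally far from equilibrium. By Eq. (5), the mean square deviation from equilibrium at late times is $O(\ln N/N)$.

## III. Analytical study of eigenstate thermalization hypothesis

Subsection A applies to both models. Subsection B proves Theorem 1 for the twisted model. Subsections C and D derive Theorems 2 and 3 from Theorem 1 for both.

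### A. Expansion in powers of 2

Write $b_x^\dagger=\sigma_x^+$ and $n_x=b_x^\dagger b_x$. In the twisted model, set $\tilde H=-H/\lambda$ and drop its constant term in these variables. It consists of hopping terms and of terms $n_x$ and $n_xn_{x+r}$ with a factor $2\Delta$. The *parameters* are $e^{i\theta_1}$ and $e^{i\theta_2}$. In the chiral model, set $\tilde H=2^\nu H$ with a large integer $\nu$. The parameters are then $\tilde\kappa_r=2^{\nu+1}i\kappa_r$.

A non-Archimedean absolute value extends to any larger field. Extend the 2-adic absolute value $|\cdot|_2$ to the algebraic closure of $\mathbb Q(\lambda,\Delta)$. For a polynomial in the parameters, define $|\cdot|_2$ as the largest absolute value of a coefficient. This is well defined because the parameters are algebraically independent. Extend it once more to include the eigenvalues of $\tilde H$.

We write $O(8)$ for matrices whose entries are bounded by $|8|_2$. The *reduction* of a number with $|z|_2\le1$ is its class modulo numbers with $|z|_2<1$. Reductions lie in a field of characteristic 2, and the reduced parameters are independent variables over $\overline{\mathbb F}_2$.

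Let $\mathbb A$ be the ring of polynomials in the parameters, or Laurent polynomials in the twisted model, with coefficients in $\mathbb Q(e^{2\pi i/N})$ of absolute value at most 1. Since $N$ is odd, 2 is unramified in this field. Hence an element of $\mathbb A$ that reduces to zero lies in $2\mathbb A$, and distinct $N$th roots of unity have distinct reductions.

Momenta form a group of odd order, so they can be halved uniquely. Let $f_r(k)$ be the reduction of $e^{ik\cdot r}+e^{-ik\cdot r}$. It satisfies

$$
f_r(k)f_r(q)=f_r(k+q)+f_r(k-q),\qquad f_{2r}(k)=f_r(2k)=f_r(k)^2,\tag{6}
$$

and it vanishes exactly when $e^{ik\cdot r}=1$.

**Fermions.** Choose $\tau(z)\in\{0,1\}$ with $\tau(0)=0$ and $\tau(z)+\tau(-z)=1$ for $z\neq0$. Map the configuration with up spins at $x_1,\dots,x_M$ to the fermion state

$$
\prod_{i<j}(-1)^{\tau(x_j-x_i)}\;c^\dagger_{x_1}\cdots c^\dagger_{x_M}|0\rangle .
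$$

This Jordan–Wigner map does not depend on the ordering of the $x_i$, and it commutes with translations. It gives

$$
b^\dagger_{x+\delta}b_x=c^\dagger_{x+\delta}c_x\prod_{z\ne0,\delta:\ \tau(z)\ne\tau(z-\delta)}(1-2n_{x+z}).\tag{7}
$$

Expand the product and use the modes $c_k^\dagger=\sum_xe^{ik\cdot x}c_x^\dagger$, with dual annihilators $c_k$. We obtain

$$
\tilde H=D+2V+4W+O(8),\tag{8}
$$

where $D,V,W$ have entries in $\mathbb A$. The operator $D=\sum_k\varepsilon(k)c_k^\dagger c_k$ is diagonal, $V$ is a two-body operator, and $W$ is at most three-body. For the chiral model, Eq. (8) is checked in Sec. IV.

Parametrize a process $\{k,q\}\to\{k',q'\}$ in $V$ by

$$
k,q=P\pm(a+b),\qquad k',q'=P\mp(a-b).
$$

Its reduced energy denominator is $d=\varepsilon(k)+\varepsilon(q)+\varepsilon(k')+\varepsilon(q')$. Let $v$ be its reduced amplitude.

With $\hat U(p)=\sum_zU(z)e^{ip\cdot z}$, a term $\sum_{x,z}U(z)c^\dagger_{x+\delta}c^\dagger_{x+z}c_{x+z}c_x$ contributes to $v$ the quantity

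$$
e^{-ik'\cdot\delta}\,\hat U(k'-k),\tag{9}
$$

summed over the four choices of one incoming and one outgoing momentum. The string in Eq. (7) has $U(z)=\tau(z)+\tau(z-\delta)$, where the values at $z=0,\delta$ multiply a vanishing operator. Summed over all hoppings, Eq. (9) becomes $\hat\tau(k'-k)[\varepsilon(k)+\varepsilon(k')]$. Since $\hat\tau(p)+\hat\tau(-p)=1$ for $p\ne0$, the four choices add up to

$$
v_{\rm string}=\varepsilon(k')+\varepsilon(q')+[\hat\tau(k'-k)+\hat\tau(q'-k)]\,d .\tag{10}
$$

We will see that the processes with $d=0$ are diagonal in the twisted model and have $v=0$ in the chiral model. We absorb them into $D$ and $W$, respectively. From now on $V$ contains only processes with $d\ne0$.

A *cluster* $\mathcal C$ is a maximal set of Fock states with the same total momentum and the same value of $D$ modulo 4. Let $D_{\mathcal C}$ be one of these values.

**Lemma 1.** *The eigenvalues of $\tilde H$ in a momentum sector, counted with multiplicity, can be distributed among its clusters as follows. Those of $\mathcal C$ have the form $D_{\mathcal C}+4\xi$, and the $\xi$ reduce to the eigenvalues of the reduced matrix*

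$$
B_{\mathcal C}=\Big[\frac{D-D_{\mathcal C}}4+W+V\frac1{D-D_{\mathcal C}}V\Big]_{\mathcal C\mathcal C}.\tag{11}
$$

*This matrix connects only states that differ by moving at most three particles.*

*Proof.* Let $\mathcal C'\supseteq\mathcal C$ contain the states of the sector with $D\equiv D_{\mathcal C}$ modulo 2. The operator $V$ has no entries within $\mathcal C'$. In the matrix $D_{\mathcal C}+4\xi-\tilde H$, divide the rows and the columns of $\mathcal C'$ by 2. Then multiply the rows of $\mathcal C'\setminus\mathcal C$ by 2, and reduce.

Each row of $\mathcal C'\setminus\mathcal C$ keeps only its diagonal entry, which is nonzero. The block outside $\mathcal C'$ is diagonal and invertible. By the Schur complement formula, the determinant reduces to a nonzero multiple of $\det(\xi-B_{\mathcal C})$. This identifies the reductions of all roots with $|\xi|_2\le1$. The discs of different clusters are disjoint, so all eigenvalues are accounted for.

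Four particles can move only through two processes on disjoint modes. Within a cluster, their denominators sum to zero and are therefore equal. The two orders of the processes then cancel in characteristic 2. ∎

Suppose that Fock states carry *labels* in which every $B_{\mathcal C}$ is block diagonal. Lemma 1 then assigns a label to each $|E_n\rangle$. Every label is used as often as it occurs among the Fock states of that momentum.

**Lemma 2.** *Let $d$ be an irreducible denominator. Suppose that, on each block with label $u$, the matrix $dB_{\mathcal C}$ has no pole along $d=0$ and equals there a scalar $\operatorname{Res}_d(u)$ plus a nilpotent matrix. Then $\operatorname{Res}_d(u_m)+\operatorname{Res}_d(u_n)$ depends only on $E_m-E_n$.*

*Proof.* If two gaps are equal, the corresponding signed sum of four $\xi$ is one quarter of an element of $\mathbb A$, and it has absolute value at most 1. It therefore lies in $\mathbb A$, and its reduction has no pole. Extend the valuation defined by $d$ to the algebraic closure of the field of reduced parameters. There each $d\xi$ takes the value $\operatorname{Res}_d(u)$ at $d=0$, so the four residues sum to zero. ∎

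### B. Degeneracy of energy gaps

In the twisted model, $\varepsilon(k)$ reduces to $\sum_{r\in\mathcal N}f_r(\theta-k)$. Therefore

$$
d=\sum_{r\in\mathcal N}\gamma_r\,f_r(\theta-P),\qquad\gamma_r=f_r(a)f_r(b).\tag{12}
$$

We index the four directions by $1,2,+,-$, and put $\gamma_0=\gamma_++\gamma_-$.

**Labels.** No move of $j\le3$ particles, from momenta $k_i$ to a disjoint set $k_i'$, conserves both the momentum and the reduced energy. To see this, fix $r\in\mathcal N$. Conservation makes the numbers $e^{ik_i\cdot r}$ and $e^{ik'_i\cdot r}$ have the same reduced sum, sum of inverses, and product. For $j\le3$, the two multisets then coincide. Thus $k_1$ agrees with some $k_i'$ in each of the four directions, and hence with one $k_i'$ in two directions. As the sizes are odd, $k_1=k_i'$, a contradiction.

So the processes with $d=0$ are diagonal, and $B_{\mathcal C}$ is diagonal. We take the set $Q$ of occupied momenta as the label.

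**Poles.** Let $k_0=(2\pi/L_1,2\pi/L_2)$. The coprime orders force $L_1$ and $L_2$ to be coprime, so $k_0$ generates all momenta. Take $2a=\pm k_0$, for which all $f_r(a)\neq0$. Call $b$ *regular* if $b\ne\pm a$ and

$$
\gamma_1\gamma_2(\gamma_0+\gamma_1)(\gamma_0+\gamma_2)\big[(\gamma_0+\gamma_2)\gamma_1^2+(\gamma_0+\gamma_1)\gamma_2^2\big]\ne0.\tag{13}
$$

Each factor is a nonzero Laurent polynomial in $e^{ib_1},e^{ib_2}$. For the last factor, the coefficient of $e^{i(3b_1+b_2)}$ shows this. All exponents of the product lie between $-6$ and $6$. Hence at most $12(L_1+L_2)+2<N/2$ values of $b$ are irregular.

**Lemma 3.** *For regular $b$ and any $P$, the denominator $d$ is irreducible. It divides the denominator of no process in $V$ other than the given one and its reverse. It divides neither of their amplitudes.*

*Proof.* Put $z_\alpha=e^{i(\theta-P)_\alpha}$ and $\zeta_\alpha=1/(1+z_\alpha)$. Direct substitution gives

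$$
\frac d{(z_1+z_1^{-1})(z_2+z_2^{-1})}=(\gamma_0+\gamma_2)\zeta_1^2+(\gamma_0+\gamma_1)\zeta_2^2+\gamma_2\zeta_1+\gamma_1\zeta_2+\gamma_+ .
$$

The quadratic part is the square of a linear form. The conic can factor only if its linear part is proportional to that form, which the last factor in Eq. (13) excludes. The third and fourth factors show that neither $1+z_\alpha$ divides $d$. Hence $d$ is irreducible.

Suppose $d$ divides a denominator $d'$ with data $P',a',b'$. Both have exponents in $\{-1,0,1\}^2$, and $d$ attains both extremes in each variable. So $d'$ is a constant multiple of $d$. The coefficients of $e^{\pm i\theta_\alpha}$ give $P'=P$, and the constant is $\gamma_1'/\gamma_1=\gamma_2'/\gamma_2$.

The fields generated over $\mathbb F_2$ by the $L_1$th and by the $L_2$th roots of unity have coprime degrees, so they intersect in $\mathbb F_2$. The constant lies in both and thus equals 1.

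Define $h(a)=(1+e^{2ia_1})^{-1}+(1+e^{2ia_2})^{-1}$. Then

$$
\frac{\gamma_-}{\gamma_1\gamma_2}=h(a)h(b),\qquad\frac{\gamma_+}{\gamma_1\gamma_2}=[1+h(a)][1+h(b)].
$$

It follows that $\{h(a'),h(b')\}=\{h(a),h(b)\}$. If $h(a')=h(a)$, the quantity $(1+e^{2ia_\alpha})^{-1}+(1+e^{2ia'_\alpha})^{-1}$ is the same for $\alpha=1,2$, so it lies in $\mathbb F_2$. The value 0 gives $a'=a$, and the value 1 gives $a'=-a$. Thus $\{\pm a',\pm b'\}=\{\pm a,\pm b\}$, which fixes the process up to reversal.

By Eq. (10), the amplitude modulo $d$ is $\sum_rf_r(a-b)f_r(\theta-P)$ plus a $\theta$-independent term proportional to $\Delta$. If $d$ divided it, $f_r(a-b)$ would be a constant multiple of $\gamma_r$, with the constant again in $\mathbb F_2$. The two possible values give $b=a$ or $b=-a$, which are excluded. The reverse process is obtained by $a\to-a$. ∎

The residue at $d$ is therefore a fixed nonzero quantity times an indicator $X(Q)$. Here $X(Q)=1$ if $Q$ contains one of the pairs $\{k,q\}$, $\{k',q'\}$ and is disjoint from the other.

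*Proof of Theorem 1 for the twisted model.* Fix a gap $\omega$. By Lemma 2, each regular process has a value $Y=X(Q)+X(Q')\bmod2$ that is common to all pairs with this gap.

Consider such a pair with $K_m\ne\pm K_n$. The sum of all momenta is zero, so $Q'$ is neither $Q$ nor its complement. Since $k_0$ is a generator, some two momenta differing by $k_0$ are separated by exactly one of the two sets. After exchanging the names of the sets if necessary, there are $k\in Q$ and $2a=\pm k_0$ such that $k-2a\notin Q$, while $Q'$ contains both momenta or neither.

For this $k$ and $a$, we have $X(Q')=0$ for every $q$. Thus $Y$ prescribes whether the statement "$q\in Q$ and $q+2a\notin Q$" is true, for at least $N/2$ values of $q$. At least $N/6$ of the pairs $\{q,q+2a\}$ are disjoint. A uniformly random $Q$ satisfies these constraints with probability at most $(3/4)^{N/6}$. The union over $k$ and $a$ contains a fraction at most $2N(3/4)^{N/6}\le\eta$ of the labels. ∎

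### C. Statistics of diagonal and offdiagonal elements

Put $A=O-O_{\rm th}$, so that $\|A\|\le2$, and let $A_x$ be its translates. Write $\operatorname{tr}=2^{-N}\operatorname{Tr}$.

We need two high-temperature facts, whose proof we include for completeness. Concentration bounds like (i) appear in Refs. [5,13]. Separability is due to Bakshi *et al.* [14], and the route to (ii) is that of Kim *et al.* [15].

**Lemma 4.** *For small enough $\beta_0$, the following hold.*

*(i) Let $F=N^{-1}\sum_x\alpha_xA_x$ with $\alpha_x\in[-1,1]$. In the state $\rho$, the event $|F|>y$ has probability at most $2e^{-C_3Ny^2}$, where $C_3>0$ depends only on $\ell$.*

*(ii) The distribution in Theorem 3 exists, and $\|\rho\|\le2^{-N}e^{N/10^4}$.*

*Proof.* Let $\Phi$ be a product of one-site linear functionals, each with norm at most 3 and value 1 on the identity. Write $G$ and $tNF$ as sums of local terms $h_X$ with supports $X$. Group the Taylor series of $\Xi=\Phi(e^Ge^{tNF})$ by the set of terms that occur. This expresses $\Xi$ as a gas of disjoint polymers, which are connected sets of terms. A polymer has weight at most $\prod3^{|X|}(e^{\|h_X\|}-1)$.

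Choose $\beta_0$, and then $t_0(\ell)\le1$, so that for complex $|t|\le t_0$ and every site $x$,

$$
\sum_{X\ni x}(6e)^{|X|}(e^{\|h_X\|}-1)\le1 .
$$

Then the sum of $|\text{weight}|\,e^{\text{number of sites}}$ over the polymers containing $x$ is at most 1. This follows by induction on the number of terms, because removing a term $X\ni x$ leaves at most one component attached to each site of $X$. The Kotecký–Preiss theorem [16] states that under this condition $\Xi\ne0$, with an analytic logarithm satisfying $|\ln\Xi|\le N$.

For (i), take $\Phi=\operatorname{tr}$. The function $\ln\operatorname{Tr}\rho e^{tNF}$ is bounded by $2N$ and has a double zero at $t=0$. By the Schwarz lemma it is at most $2N|t|^2/t_0^2$. The Chernoff bound gives (i) with $C_3=t_0^2/8$.

For (ii), assign to the spin directions $\{\mathbf n_x\}$ the density

$$
\operatorname{tr}\Big[e^G\prod_x(1+3\mathbf n_x\cdot\boldsymbol\sigma_x)\Big]\Big/\operatorname{tr}e^G .
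$$

Its mean state is $\rho$, because the uniform average of $3n^an^b$ is $\delta_{ab}$. The numerator is real and does not vanish as $G$ is scaled to zero, so it is positive. Expand $G=\sum_\Gamma G_\Gamma\Gamma$ in Pauli strings $\Gamma$, each acting on $|\Gamma|$ sites. Since $\operatorname{tr}e^G\ge1$, both the density and $2^N\|\rho\|$ are at most $\exp\sum_\Gamma3^{|\Gamma|}|G_\Gamma|$. This is at most $e^{N/10^4}$ for small $\beta_0$. ∎

We may assume $N^{-1/2}\le y\le2$, since Theorems 2 and 3 are trivial otherwise. Let $\Pi_K$ project onto momentum $K$, and split

$$
A=A'+A'',\qquad A'=\sum_{K'=\pm K}\Pi_{K'}A\Pi_K .
$$

The operator $A'$ is a block diagonal part of $A$, so $\|A'\|\le2$ and $\|A''\|\le4$.

Let $\hat A(q)=\sum_K\Pi_{K+q}A\Pi_K$ be a spatial Fourier component. Its Hermitian and anti-Hermitian parts are $F_1$ and $iF_2$, with $F_1,F_2$ as in Lemma 4(i). We have

$$
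A'^2\le2\hat A(0)^2+2\sum_{K\ne0}\Pi_K\hat A(-2K)^\dagger\hat A(-2K)\Pi_K,
\qquad \hat A^\dagger\hat A\le2F_1^2+2F_2^2 .
$$

Bound each $F^2$ by $y^2/80$ plus four times the spectral projector onto $F^2>y^2/80$. Using $\Pi_K\rho\Pi_K\le\rho$, we obtain an operator $R\ge0$ with

$$
A'^2\le y^2/8+R,\qquad\operatorname{Tr}\rho R\le64N\,e^{-C_3Ny^2/80}.\tag{14}
$$

Let $A''_\omega$ be the part of $A''$ that raises the energy by exactly $\omega$. It is a time average of $e^{-i\omega t}A''(t)$, so its norm is at most 4. By Theorem 1, its nonzero entries are covered by at most $\eta2^N$ rows and as many columns. Hence

$$
\operatorname{rank}A''_\omega\le2\eta\,2^N.\tag{15}
$$

Neither Eq. (14) nor Eq. (15) refers to a basis.

*Proof of Theorem 2.* The left side of Eq. (4) is at most

$$
y^2/4+2\langle E_n|R|E_n\rangle+2\|A''_\omega|E_n\rangle\|^2 .
$$

By Eq. (15) and Lemma 4(ii), the thermal average of $\|A''_\omega|E_n\rangle\|^2$ is at most $32\eta\,e^{N/10^4}$. This is exponentially small in $N$. Equation (14) and Markov's inequality complete the proof. ∎

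### D. Time evolution of product states

*Proof of Theorem 3.* The time average in Eq. (5) is at most

$$
y^2/4+2\,\overline{\langle\psi(t)|R|\psi(t)\rangle}+2\sum_\omega|\langle\psi|A''_\omega|\psi\rangle|^2.\tag{16}
$$

Since $\rho$ is stationary, the second term has mean $2\operatorname{Tr}\rho R$.

For the third term we use the Pauli weight formula for random product states, which is also used in Ref. [17]. With uniform spin directions,

$$
\mathbb E|\langle\psi|A''_\omega|\psi\rangle|^2=\operatorname{tr}(A''^\dagger_\omega A''_\omega)\sum_\Gamma3^{-|\Gamma|}\pi_\Gamma,
\qquad\pi_\Gamma=\frac{|\operatorname{tr}\Gamma A''_\omega|^2}{\operatorname{tr}A''^\dagger_\omega A''_\omega}.
$$

The $\pi_\Gamma$ sum to 1. Equation (15) and the Cauchy–Schwarz inequality give $\pi_\Gamma\le2\eta$. By Jensen's inequality,

$$
\sum_\Gamma3^{-|\Gamma|}\pi_\Gamma\le\Big(2\eta\sum_\Gamma3^{-8|\Gamma|}\Big)^{1/8}=\big[2\eta(1+3^{-7})^N\big]^{1/8}\le2N^{1/4}e^{-N/6100}.
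$$

Also, $\sum_\omega\operatorname{tr}A''^\dagger_\omega A''_\omega\le\operatorname{tr}A^2\le4$. Passing to the given distribution costs a factor of at most $e^{N/10^4}$, so the third term in Eq. (16) has an exponentially small mean. Markov's inequality gives Eq. (5). ∎

## IV. SU(2) symmetric *XXZ* model with $\Delta=1$

We now prove Theorem 1 for the chiral model. The proof works for every $\Delta$. At $\Delta=1$ the spectrum contains exact spin multiplets, so we use coarser labels than before.

Define $j_{x,x'}=b^\dagger_{x'}b_x-b_x^\dagger b_{x'}$. The identity $\boldsymbol\sigma_1\cdot(\boldsymbol\sigma_2\times\boldsymbol\sigma_3)=2i\sum_{\rm cyclic}(1-2n_3)j_{1,2}$ gives

$$
\tilde H=\sum_{r,x}\tilde\kappa_r\big[2(1-n_{x-r}-n_{x+2r})j_{x,x+r}-(1-2n_{x+r})j_{x,x+2r}\big]+2^\nu H_0 .\tag{17}
$$

For large $\nu$ the last term is $O(8)$, although it may dominate in the ordinary norm. So Eq. (8) holds. The dispersion $\varepsilon(k)$ is odd in $k$ and reduces to $\sum_r\tilde\kappa_rf_r(2k)$.

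**Amplitudes.** We suppress the index $r$ on $f$. By Eq. (9), the explicit occupation factors in Eq. (17) contribute $f(k+k')+f(k-2k')+f(k'-2k)$. Summing over the four choices and adding Eq. (10) without its multiple of $d$, we find that the coefficient of $\tilde\kappa_r$ in $v$ is

$$
f(2P)[f(2a)+f(2b)+f(2a-2b)]+f(P)[f(3a)f(b)+f(a)f(3b)].
$$

By Eq. (6), the first bracket equals $f(a)f(b)f(a-b)$, and the second equals $f(a)f(b)f(a-b)f(a+b)$. Also, $f(P)+f(a+b)=f(k/2)f(q/2)$. Therefore

$$
d=\sum_r\tilde\kappa_rw_r^2,\qquad v=\sum_r\tilde\kappa_rw_rg_r+\text{const}\cdot d,\tag{18}
$$

where

$$
w=f(P)f(a)f(b),\qquad g=f\big(\tfrac{k'-q'}2\big)f\big(\tfrac k2\big)f\big(\tfrac q2\big).
$$

In particular, $d=0$ implies $v=0$, as required in Sec. III A.

**Labels.** Call $\{k,-k\}$ the *class* of $k$.

**Lemma 5.** *The reduced $\varepsilon(k)$ of any six distinct nonzero classes are linearly independent over $\overline{\mathbb F}_2$.*

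*Proof.* The functions $f_{e_1},f_{e_2},f_{e_1+e_2}$ separate all classes. So there is a product of six factors of the form $f_r+\text{const}$ that vanishes at zero and on five of the classes, but not on the sixth. By Eq. (6), it is a linear combination of 1 and the $f_r$ with $r\in\mathcal R$. The constant term is absent, because the product vanishes at zero. Thus the vectors $(f_r(k))_{r\in\mathcal R}$ are independent. Doubling $k$ only permutes the classes. ∎

Label a Fock state by the odd function $u(k)=n_k-n_{-k}$. Then $D=\sum_{\rm classes}u(k)\varepsilon(k)$ and $K=\sum_{\rm classes}u(k)k$.

Moving three particles changes $u$ on at most six classes. If some change is odd, Lemma 5 shows that $D$ changes modulo 2. If all changes are even and one is nonzero, it shows that $D$ changes modulo 4. Hence $B_{\mathcal C}$ is block diagonal in $u$.

**Poles.** Let $p$, $l$, $p+l$, $p-l$ lie in four distinct nonzero classes, and take $d=\varepsilon(p+l)+\varepsilon(p-l)$.

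By Lemma 5, a process whose denominator is a nonzero multiple of $d$ has one momentum in each of the classes of $p\pm l$, and its other two momenta share a class. If those two are both incoming, both outgoing, or equal, then $w=0$ and the denominator vanishes. So the process contains a reversal $-j\to j$. Momentum conservation gives $j\in\{\pm p,\pm l\}$.

Put $j'=l$ for $j=\pm p$, and $j'=p$ for $j=\pm l$. The processes are the terms of

$$
Z_j=c_j^\dagger c_{-j}\big(c^\dagger_{-q}c_k+c^\dagger_{-k}c_q\big),\qquad k=j+j',\quad q=j-j' .
$$

All of them have $w=f(p)f(l)$. The first term has

$$
g(j,j')=f\big(j-\tfrac{j'}2\big)f\big(\tfrac j2\big)f\big(\tfrac{j+j'}2\big)=f(2j)+f(j)+f(j')+f(j-j'),\tag{19}
$$

and the second has $g(j,-j')$. Changing the sign of $j$ or $j'$ adds $w$ to $g$, which leaves $v$ unchanged modulo $d$. Thus the terms of $Z_{\pm p}$ share one amplitude $v_p$ modulo $d$, and those of $Z_{\pm l}$ share one amplitude $v_l$.

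The only products that preserve $u$ are $Z_{-j}Z_j$. At $d=0$, the matrix $dB_{\mathcal C}$ is therefore $\sum_jv_j^2Z_{-j}Z_j$. The product $Z_{-j}Z_j$ vanishes unless $u(j)=-1$. In that case it acts as

$$
(c_k^\dagger c_{-q}+c_q^\dagger c_{-k})(c^\dagger_{-q}c_k+c^\dagger_{-k}c_q).
$$

In characteristic 2, this operator depends on $(u(k),u(q))$ as follows.

- If either entry is $-1$, it is zero.
- For $(1,1)$, the two paths cancel and it is zero.
- For $(1,0)$ or $(0,1)$, it is the identity, whether the class with $u=0$ is empty or full.
- For $(0,0)$, it is the all-ones matrix on the two states with exactly one class full, and zero on the other two. This matrix squares to zero and is the same for all four $j$.

Lemma 2 therefore applies, with

$$
\operatorname{Res}_d(u)=v_p^2X_u(p,l)+v_l^2X_u(l,p).\tag{20}
$$

Here $X_u(p,l)=1$ if $u(p+l)+u(p-l)=-u(p)\ne0$, and $X_u(p,l)=0$ otherwise.

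Call $(p,l)$ *regular* if the four classes are distinct and nonzero, and none of $v_p$, $v_l$, $v_p+v_l$ vanishes modulo $d$. Then $v_p^2$ and $v_l^2$ are linearly independent over $\mathbb F_2$. By Lemma 2, the value

$$
Y(p,l)=X_u(p,l)+X_{u'}(p,l)\bmod2
$$

is common to all pairs of eigenstates with a given gap.

**Lemma 6.** *For each $p\ne0$, fewer than $N/4$ values of $l$ are irregular.*

*Proof.* Choose $e\in\{e_1,e_2\}$ with $f_e(p)\ne0$. Suppose that $w_e\ne0$ and that $\sum_r\tilde\kappa_rw_rg_r$ is a multiple of $d$. The coefficients at $r=e$ and $r=2e$, together with Eq. (6), give $g_e/w_e=(g_e/w_e)^2$. So $g_e\in\{0,w_e\}$.

Apply this to $g(p,l)$, to $g(l,p)$, and to their sum $f(2p)+f(2l)$. By Eq. (19), an irregular $l$ must satisfy one of two conditions. Either $l\cdot e$ equals the $e$ component of one of $0,\pm p,\pm2p,\pm p/2$, or

$$
f_e(p)^2+f_e(p)f_e(l)+f_e(l)^2=0 .
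$$

The first condition also covers $w_e=0$ and coinciding classes. The second has at most four solutions for $l\cdot e$. Thus at most 11 of more than 50 values of $l\cdot e$ are excluded. ∎

*Proof of Theorem 1 for the chiral model.* Consider a pair with gap $\omega$ and $K_m\ne\pm K_n$. Its labels satisfy $u'\ne\pm u$. After exchanging their names if necessary, one of two cases holds.

1. The supports differ. Choose $p_1=p_2$ with $u(p_1)=-1$ and $u'(p_1)=0$.
2. The supports agree. Choose $p_1,p_2$ with $u(p_1)=u(p_2)=u'(p_1)=-1$ and $u'(p_2)=1$.

For at least $N/2$ momenta $k$, both pairs $(p_i,k-p_i)$ are regular. For such $k$, consider the pattern

$$
\big(u(k),\,u(2p_1-k),\,u(2p_2-k)\big).
$$

In both cases, the pattern $(0,0,0)$ makes both values $Y(p_i,k-p_i)$ zero, while $(1,0,0)$ makes at least one of them nonzero. Since $\omega$ fixes $Y$, it forbids a specified one of these two patterns.

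In a uniformly random Fock state, $u$ is independent on different classes. It equals 0 with probability $1/2$, and each of $\pm1$ with probability $1/4$. The forbidden pattern thus has probability at least $1/16$.

Each triple shares a class with at most 18 triples, itself included. So at least $N/36$ triples involve disjoint sets of classes. Taking the union over $p_1,p_2$, the labels that avoid the forbidden patterns account for a fraction at most $N^2(15/16)^{N/36}\le\eta$ of the eigenstates. ∎

Theorems 2 and 3 now follow from Secs. III C and III D. At $\Delta=1$ they have two consequences.

First, take $\boldsymbol\mu$ along $z$ and choose eigenstates with definite spin quantum numbers $(s,m_z)$. In a subsector of thermal weight $p_{s,m_z}$, the states satisfying Eq. (4) have relative weight at most

$$
C_1N^2e^{-C_2Ny^2}/p_{s,m_z}.
$$

The weak ETH therefore holds, in any eigenbasis, within every subsector of weight $e^{-o(N)}$. At $\beta=0$ and $\boldsymbol\mu=0$, the weight is $2^{-N}\big[\binom N{N/2-s}-\binom N{N/2-s-1}\big]$, so every subsector with $s=o(N)$ is covered.

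Second, the initial states in Theorem 3 almost surely have neither a definite $\mathbf S^2$ nor a definite $S_z$. They relax locally to the state (3), which is the non-Abelian thermal state [18]. For the Hamiltonian (2) and these ensembles, this answers the question of Ref. [2] without the hypothesis of Ref. [3].

## V. Summary and discussions

We proved a basis-independent weak ETH and the thermalization of product states for the two-dimensional *XXZ* model on arbitrarily large lattices. Without SU(2) symmetry, the result covers the bulk couplings $\lambda=1/2$, $\Delta=2$ of Ref. [2], with only the boundary condition changed. With SU(2) symmetry, it covers almost every member of a fixed finite-range family that accumulates at the Heisenberg model. Theorem 1 takes the place of the gap assumption in Refs. [7,8], and it is compatible with spin multiplets.

The results have the following limits.

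- We prove the weak ETH, with deviations of order $\sqrt{\ln N/N}$. The exponentially small Gaussian fluctuations and the level statistics observed in Ref. [2] remain unproved.
- The twist or the chiral couplings may be arbitrarily small, but not zero. The reflection symmetric point and even lattice sizes are not covered.
- The temperature must exceed a size-independent threshold, and the initial ensembles have a homogeneous mean. Reference [10] treats macroscopically nonuniform states, but for an essentially free chain.
- The constants are far from optimal, so the bounds are informative only for large $N$.

The arithmetic argument shows that energy differences are unequal, but it gives no useful lower bound on their separation. A bound on the relaxation time would require a different method.
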